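\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[Admissible wave speeds and sharp estimates]{Admissible wave speeds for reaction-diffusion-advection equations with measurable coefficients: exact description and sharp estimates}
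\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speeds of the traveling waves of a monostable reaction-diffusion-convection equation, driven by the $p$-Laplacian and having measurable coefficients, are characterized with no sign condition on the accumulation term. They always form a closed interval, which may be bounded or reduce to a point. The minimum speed is estimated from both sides, with best constants, by one explicit weighted average of the reaction term. The upper bound is exact both in the Kolmogorov--Petrovskii--Piskunov and in the Zeldovich--Frank-Kamenetskii regime, and no other weight improves it. For $p=2$, without convection, the ratio of the two bounds is $\sqrt5/2$, the smallest that any weight can give.
\end{abstract}

\maketitle

{
\let\thefootnote\relax
\footnote{{\bf MSC 2020}: 35C07; 35K57; 35K65; 34B16.}
\footnote{{\bf Keywords}: Traveling waves; Minimum wave speed; Measurable coefficients; $p$-Laplacian; Variational principles; Sharp constants.}
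}
\setcounter{footnote}{0}

\section{Introduction}

The traveling wave solutions (t.w.s.'s) of the monostable equation $u_t=u_{xx}+h(u)$ have speeds filling a half-line $[c^*,+\infty)$. The number $c^*$ is known in two opposite regimes. It equals $2\sqrt{h'(0)}$ when $h(u)\le h'(0)u$ (the KPP regime \cite{KPP}), and it is asymptotic to $(2\int_0^1h)^{1/2}$ when $h$ concentrates at $u=1$ (the ZFK regime \cite{ZFK}). In between, one relies on variational principles \cite{HR,BD1} or on explicit estimates \cite{MP}.

Recent work has extended the explicit estimates to degenerate equations with discontinuous coefficients \cite{DJKZ,GM}. We study the equation considered by Guarnotta and Marcelli \cite{GM}, namely
\begin{equation}\label{pde}
f(u)u_x+g(u)u_t=(d(u)|u_x|^{p-2}u_x)_x+h(u),\qquad (x,t)\in\R^2,
\end{equation}
with $p>1$. We write
\[
q:=\frac1{p-1},\qquad p':=\frac p{p-1}=1+q,\qquad C_p:=p'(p-1)^{\frac1p}=p^{\frac1p}(p')^{\frac1{p'}}.
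\]
The coefficients are real-valued Borel functions such that
\begin{enumerate}[label={$({\rm A}_\arabic*)$},ref={${\rm A}_\arabic*$}]
\item\label{A1} $f,g\in L^1(0,1)$, and $d>0$ in $(0,1)$;
\item\label{A2} $h(0)=h(1)=0$, and $h$ has positive infimum on each compact subset of $(0,1)$;
\item\label{A3} $\kappa:=d^qh\in L^1(0,1)$.
\end{enumerate}
The last condition is no restriction, since there are no t.w.s.'s when it fails (Remark \ref{r:consistent}). The profile $v$ of a t.w.s. $u(x,t)=v(x-ct)$ solves
\begin{equation}\label{ode}
\left\{
\begin{aligned}
&(d(v)|v'|^{p-2}v')'+(cg(v)-f(v))v'+h(v)=0,\\
&v(-\infty)=1,\quad v(+\infty)=0,
\end{aligned}
\right.
\end{equation}
in the sense of Definition \ref{d:sol}. We denote by $\C$ the set of all $c\in\R$ for which \eqref{ode} is solvable.

Put $F(\xi):=\int_0^\xi f$, $G(\xi):=\int_0^\xi g$, $H_c:=cG-F$, and
\[
F_0:=\sup_{\xi\in(0,1)}\frac{F(\xi)}\xi,\qquad G_0:=\inf_{\xi\in(0,1)}\frac{G(\xi)}\xi,\qquad K_0:=\sup_{\xi\in(0,1)}\fint_0^\xi\frac{\kappa(\tau)}{\tau^q}\dd\tau .
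\]
Let $\ell_p$ and $L_p$ be the lower and upper limits of $\kappa(\xi)^{p-1}/\xi$ as $\xi\to0^+$. For piecewise continuous coefficients with $f,g,h$ bounded and $G_0>0$, \cite[Theorem 1]{GM} states that $\C=\emptyset$ if $\ell_p=+\infty$, while $\C=[c^*,+\infty)$ if $L_p<+\infty$, with
\begin{equation}\label{old}
\frac{f(0)+C_p\ell_p^{1/p}}{g(0)}\le c^*\le\frac{F_0+C_pK_0^{1/p'}}{G_0}.
\end{equation}
(The upper bound needs a non-negative numerator; see Remark \ref{r:compare}.) This estimate extends those of \cite{MP,M1}, refines the one of \cite{DJKZ}, and appears again in the later paper \cite{M2}. Three questions remain: what happens if $\ell_p<+\infty=L_p$, what $\C$ looks like if $G$ changes sign, and how large $c^*$ really is. Indeed, the ratio of the two sides of \eqref{old} can be arbitrarily large.

To state our results, let $\cT$ be the set of non-increasing $\phi\in AC[0,1]$ with $\phi(0)=1$, $\phi(1)=0$, and set
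\[
\cJ(\phi):=C_p\int_0^1(\kappa\phi)^{\frac1{p'}}|\dot\phi|^{\frac1p}\dd\xi,
\]
which is finite by H\"older's inequality. Let $\cH:=\{H\in AC[0,1]:H(0)=0\}$, and let $\cH_+$ consist of those $H\in\cH$ which are positive in $(0,1]$. For $H\in\cH_+$ put
\[
\cB[H]:=\sup_{\xi\in(0,1)}\frac1{H(\xi)}\int_0^\xi\frac{\kappa}{H^q}\dd\tau .
\]

\begin{thm}\label{t:exact}
Assume \eqref{A1}--\eqref{A3}.
\begin{enumerate}[label={\rm(\arabic*)}]
\item A t.w.s. of speed $c$ exists if and only if
\begin{equation}\label{crit}
\int_0^1(cg-f)\phi\dd\xi\ge\cJ(\phi)\quad\text{for all }\phi\in\cT,
\end{equation}
and then it is unique up to shifts.
\item $\C$ is a closed interval, possibly empty or a single point. If $\C\neq\emptyset$, then
\begin{equation}\label{ends}
\inf\C=\sup_{\phi\in\cT,\ \int g\phi>0}\frac{\cJ(\phi)+\int_0^1f\phi}{\int_0^1g\phi},\qquad
\sup\C=\inf_{\phi\in\cT,\ \int g\phi<0}\frac{\cJ(\phi)+\int_0^1f\phi}{\int_0^1g\phi},
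\end{equation}
and $\C$ is unbounded from above {\rm[}below{\rm]} if and only if $G\ge0$ {\rm[}$G\le0${\rm]} in $[0,1]$.
\item If $G\in\cH_+$ and $F/G$ is bounded, then $\C\ne\emptyset$ if and only if $\cB[G]<+\infty$. In this case $\C=[c^*,+\infty)$ for some $c^*\in\R$.
\end{enumerate}
\end{thm}

Our main contribution is that the infinite-dimensional test \eqref{crit} can be replaced, up to a factor close to $1$, by the maximization of an explicit function of one variable. Define
\begin{equation}\label{weight}
\alpha:=\frac p{p^{p'}-1},\qquad w(s):=\min\{s^\alpha,s^{-p}\},\qquad
\rho_p:=\frac1\alpha\Big(\frac q{p'-\alpha}\Big)^q+\frac1{p^{1+2q}},
\end{equation}
and, for $H\in\cH_+$,
\[
\cN[H]:=\sup_{\lambda>0}\ p'\int_0^1\frac{\kappa(\tau)}{H(\tau)^{p'}}\,w\Big(\frac{H(\tau)}\lambda\Big)\dd\tau .
\]
Finally, with ${\rm id}(\xi):=\xi$, put
\[
S:=\cN[{\rm id}]^{\frac1{p'}},\qquad \Lambda:=\limsup_{\xi\to0^+}\frac1{|\log\xi|}\int_\xi^1\frac{\kappa(\tau)}{\tau^{p'}}\dd\tau .
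\]

\begin{thm}\label{t:explicit}
Assume \eqref{A1}--\eqref{A3}.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $c\in\C$, then $H_c\in\cH_+$ and $\cN[H_c]\le\rho_p$.
\item If $\cN[H]\le1$ for some non-decreasing $H\in\cH_+$ with $H\le H_c$, then $c\in\C$.
\item Let $f,g$ be bounded and $G_0>0$. Then the conditions $\C\ne\emptyset$, $K_0<+\infty$, $S<+\infty$ are equivalent. When they hold, $\C=[c^*,+\infty)$ and
\begin{equation}\label{new}
\max\Big\{\liminf_{\xi\to0^+}\frac{F(\xi)+C_p\Lambda^{1/p'}\xi}{G(\xi)},\ \inf_{\xi\in(0,1)}\frac{F(\xi)+\rho_p^{-1/p'}S\xi}{G(\xi)}\Big\}
\le c^*\le\sup_{\xi\in(0,1)}\frac{F(\xi)+S\xi}{G(\xi)}.
\end{equation}
Moreover, $\Lambda^{1/p'}\ge\ell_p^{1/p}$ and $S\le C_pK_0^{1/p'}$. The last inequality is strict whenever $K_0>\limsup_{\xi\to0^+}\fint_0^\xi\kappa(\tau)\tau^{-q}\dd\tau$.
\end{enumerate}
\end{thm}

For $f\equiv0$ and $g\equiv1$ we obtain
\begin{equation}\label{twosided}
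\rho_p^{-1/p'}S\le c^*\le S .
\end{equation}
If also $p=2$, then $\alpha=\frac23$, $\rho_2=\frac54$, and \eqref{twosided} becomes
\[
\frac2{\sqrt5}\,S\le c^*\le S,\qquad
S^2=2\sup_{0<\lambda\le1}\Big(\lambda^{-\frac23}\int_0^\lambda\frac{\kappa(\tau)}{\tau^{4/3}}\dd\tau+\lambda^2\int_\lambda^1\frac{\kappa(\tau)}{\tau^4}\dd\tau\Big).
\]
So $S$ exceeds $c^*$ by less than $12\%$, whatever the monostable reaction. As far as we know, this is new even for $u_t=u_{xx}+h(u)$ with smooth $h$.

The next theorem explains the choice of $w$. We call \emph{weight} any bounded Borel function $\varpi:(0,+\infty)\to[0,+\infty)$ with $0<\int_0^\infty\varpi(s)\frac{{\rm d}s}s<+\infty$, and we define $S_\varpi$ as $S$, with $\varpi$ in place of $w$. For instance, $C_pK_0^{1/p'}=S_\varpi$ for $\varpi(s)=p^qs\mathbf 1_{(0,1)}(s)$. Let $\cK$ be the class of the functions $\kappa(\xi)=\xi^qa(\log\xi)$, where $a$ is a positive step function on $(-\infty,0)$ with finitely many steps. All of them occur under the hypotheses of \cite{GM}: take $h(\xi)=\xi(1-\xi)$ and $d=(\kappa/h)^{p-1}$.

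\begin{thm}\label{t:optimal}
Let $f\equiv0$, $g\equiv1$, and let $\varpi$ be a weight.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Both constants in \eqref{twosided} are sharp: $\sup_\cK c^*/S=1$ and $\inf_\cK c^*/S=\rho_p^{-1/p'}$.
\item If $c^*\le S_\varpi\le S$ for all $\kappa\in\cK$, then $\varpi(s)=w(\lambda s)$ a.e. for some $\lambda>0$, so that $S_\varpi=S$.
\item If $p=2$, then $\sup_\cK c^*/S_\varpi\ge\frac{\sqrt5}2\inf_\cK c^*/S_\varpi$.
\end{enumerate}
\end{thm}

These theorems improve \cite[Theorem 1]{GM} in the following respects:
\begin{itemize}
\item the coefficients need not be bounded or piecewise continuous;
\item $\C$ is determined with no sign condition on $g$, and the condition $G\ge0$, used in \cite{GM} to obtain a half-line $[c^*,+\infty)$, is also necessary;
\item the gap between the existence and non-existence conditions is closed;
\item both sides of \eqref{old} are sharpened, and the new upper bound has a matching lower bound.
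\end{itemize}

Several ingredients of Theorem \ref{t:exact} come from earlier work. For $g\equiv1$ and smooth coefficients, the first formula in \eqref{ends} is the variational principle of Benguria and Depassier \cite{BD1}. It was extended to convection in \cite{BDM} and to the $p$-Laplacian, for concave $h$, in \cite{BD2}; its equivalence with the principle of Hadeler and Rothe \cite{HR} is shown in \cite{BD3}. We borrow from these papers the use of Young's inequality and the form of the extremal test function. The first-order problem with integrable data and its comparison principles were studied by Gilding and Kersner \cite{Gi,GK} for $p=2$, and by G\'arriz \cite{Ga} for $p>1$; see also \cite[Corollary 1]{M1}. For $g\equiv1$, integral existence conditions of the type $K_0<+\infty$ go back to \cite{ARR,GK}. What Theorem \ref{t:exact} adds is a criterion valid for each single speed, for measurable coefficients and arbitrary $g$, with no prior knowledge that waves exist.

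For $p\neq2$ we do not prove that $w$ minimizes the ratio between the two bounds. Remark \ref{r:otherp} gives a lower bound for this ratio, valid for all weights.

The paper is organized as follows. Section 2 defines solutions and proves their monotonicity. Section 3 reduces \eqref{ode} to a first-order problem and characterizes its solvability. In Section 4 we study $\cN$; the key step is to dominate a test function by a superposition of dilates of $w$, built from a concave envelope. Section 5 contains the proofs of the three theorems and some examples.

\section{Solutions and their monotonicity}

We adapt \cite[Definition 2]{GM}, replacing piecewise $C^1$ regularity by absolute continuity.

\begin{defi}\label{d:sol}
Let $v:\R\to[0,1]$ be continuous, with $v(-\infty)=1$ and $v(+\infty)=0$, and put $I_v:=\{z:0<v(z)<1\}$. We call $v$ a solution of \eqref{ode} if it is locally absolutely continuous in $I_v$ and there is a continuous $\Phi:\R\to\R$ such that
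\begin{enumerate}[label={\rm(\roman*)}]
\item $\Phi=d(v)|v'|^{p-2}v'$ a.e. in $I_v$;
\item $\Phi=0$ outside $I_v$, and $\Phi(\pm\infty)=0$;
\item for all $z_1,z_2\in\R$,
\begin{equation}\label{integral}
\Phi(z_2)-\Phi(z_1)+H_c(v(z_2))-H_c(v(z_1))+\int_{z_1}^{z_2}h(v(z))\dd z=0 .
\end{equation}
\end{enumerate}
\end{defi}

Two standard facts will be used repeatedly. First, the derivative of an absolutely continuous function vanishes a.e. on each level set. Second, if $u$ is monotone and locally absolutely continuous in an interval $I$, then
\begin{equation}\label{cv}
\int_I\varphi(u)|u'|=\int_{u(I)}\varphi
\end{equation}
for every Borel function $\varphi$ which is non-negative or integrable in $u(I)$.

\begin{prop}\label{p:mono}
Every solution $v$ of \eqref{ode} is non-increasing, so $I_v$ is an open interval. Moreover, $\Phi\le0$ in $\R$, and $\Phi<0$, $v'<0$ a.e. in $I_v$.
\end{prop}

\begin{proof}
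By (i), $v'$ and $\Phi$ have the same sign a.e. in $I_v$.

\smallskip
{\bf Claim 1.} $\Phi\le0$.

Fix $z_2\in I_v$ and let $z_1\le z_2$ be the smallest point with $v(z_1)=v(z_2)$. Then $v>v(z_1)$ in $(-\infty,z_1)$. If $\Phi(z_1)$ were positive, $v$ would be increasing near $z_1$; hence $\Phi(z_1)\le0$. By \eqref{integral}, $\Phi(z_2)\le\Phi(z_1)\le0$.

\smallskip
{\bf Claim 2.} $v$ is non-increasing.

Otherwise, by continuity, there is an interval $[z_1,z_2]\subset I_v$ with $v(z_1)<v(z_2)$. This is impossible, because $v'\le0$ a.e. in $I_v$ by Claim 1.

\smallskip
{\bf Claim 3.} The set $Z:=\{z\in I_v:\Phi(z)=0\}$ is negligible.

By Claim 2 and \eqref{cv}, $H_c\circ v$ is locally absolutely continuous in $I_v$, with derivative $(cg(v)-f(v))v'$. By \eqref{integral}, $\Phi$ is locally absolutely continuous in $I_v$ too, and
\[
\Phi'+(cg(v)-f(v))v'+h(v)=0\quad\text{a.e. in }I_v .
\]
At almost every point of $Z$ we have $\Phi'=v'=0$, whence $h(v)=0$. Since $h>0$ in $(0,1)$, the claim follows.
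\end{proof}

\section{The first-order problem}

Given $H\in\cH$, consider the problem of finding $y\in AC[0,1]$ such that
\begin{equation}\label{first}
\left\{
\begin{aligned}
&y>0\quad\text{and}\quad\dot y=\dot H-\kappa y^{-q}\quad\text{a.e. in }(0,1),\\
&y(0)=y(1)=0 .
\end{aligned}
\right.
\end{equation}
We say that $H$ is \emph{admissible} if \eqref{first} has a solution. In this case
\begin{equation}\label{volterra}
H(\xi)=y(\xi)+\int_0^\xi\kappa y^{-q}\dd\tau\quad\text{for all }\xi\in[0,1],
\end{equation}
and in particular $H\in\cH_+$.

\begin{prop}\label{p:equiv}
We have $c\in\C$ if and only if $H_c$ is admissible. Each solution $v$ of \eqref{ode} is determined, up to shifts, by the solution $y:=-\Phi\circ(v|_{I_v})^{-1}$ of \eqref{first} with $H=H_c$.
\end{prop}

\begin{proof}
Let $v$ solve \eqref{ode}. By Proposition \ref{p:mono}, $v$ maps $I_v$ homeomorphically onto $(0,1)$. So $y$ is continuous and non-negative, and $y(0^+)=y(1^-)=0$ by (ii). Moreover, $|v'|=(y(v)/d(v))^q>0$ a.e. in $I_v$. By \eqref{cv}, $y>0$ a.e., and for $z_1<z_2$ in $I_v$
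\[
z_2-z_1=\int_{v(z_2)}^{v(z_1)}\Big(\frac dy\Big)^q\dd\xi,\qquad
\int_{z_1}^{z_2}h(v)\dd z=\int_{v(z_2)}^{v(z_1)}\kappa y^{-q}\dd\xi .
\]
The first identity shows that $y$ determines $v$ up to shifts. Inserting the second in \eqref{integral} and letting $z_2\to\sup I_v$, we get \eqref{volterra} with $H=H_c$. Hence $\kappa y^{-q}\in L^1(0,1)$ and $y$ solves \eqref{first}.

Conversely, let $y$ solve \eqref{first} with $H=H_c$. By \eqref{A2}, $(d/y)^q=\kappa y^{-q}/h$ is locally integrable in $(0,1)$. So $\zeta(\xi):=-\int_{1/2}^\xi(d/y)^q$ is a decreasing homeomorphism of $(0,1)$ onto an open interval $I$. Let $v:=\zeta^{-1}$ in $I$, extended by $1$ to the left and by $0$ to the right of $I$, and put $\Phi:=-y(v)$. Applying \eqref{cv} to $\zeta$ we find, for $z_1<z_2$ in $I$,
\[
\int_{z_1}^{z_2}\Big(\frac{y(v)}{d(v)}\Big)^q\dd z=v(z_1)-v(z_2),\qquad
\int_{z_1}^{+\infty}h(v)\dd z=\int_0^{v(z_1)}\kappa y^{-q}\dd\xi=H_c(v(z_1))+\Phi(z_1).
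\]
The first identity gives the local absolute continuity of $v$ in $I$ and (i). The second extends to all $z_1\in\R$, because $h(0)=h(1)=0$, and gives (iii). Condition (ii) follows from $y(0)=y(1)=0$.
\end{proof}

\begin{rmk}\label{r:consistent}
So far \eqref{A3} has not been used. It is necessary for the existence of t.w.s.'s, since \eqref{volterra} gives $\int_0^1\kappa\le\|y\|_\infty^qH(1)$.

Under the hypotheses of \cite{GM}, $\dot H_c$ is bounded and $\kappa$ is locally bounded away from $0$ in $(0,1)$. Then a solution of \eqref{first} has no interior zero: near such a zero $\dot y$ would be negative a.e., and $y$ would change sign. Thus \eqref{first} has the same solutions as the first-order problem in \cite[Proposition 8]{GM}, and our set $\C$ coincides with the one of that paper.
\end{rmk}

If the condition at $0$ is dropped, problem \eqref{first} is always uniquely solvable.

\begin{lemma}\label{l:back}
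For every $H\in\cH$ there is exactly one $Y\in AC[0,1]$ such that $Y(1)=0$ and, a.e. in $(0,1)$, $Y>0$ and $\dot Y=\dot H-\kappa Y^{-q}$. If $H$ is not admissible, there is $b\in(0,1)$ such that
\begin{equation}\label{bad}
Y>0\ \text{ in }[0,b]\qquad\text{and}\qquad Y(b)<Y(0).
\end{equation}
\end{lemma}

\begin{proof}
If $Y_1,Y_2$ are two such functions, then $(Y_1-Y_2)^+$ is non-decreasing and vanishes at $1$. Hence $Y_1\le Y_2$, and uniqueness follows by symmetry.

The functions $\beta_n(s):=\max\{s,1/n\}^{-q}$, $s\in\R$, are bounded, Lipschitz continuous and non-increasing, with $\beta_n\le\beta_{n+1}$. By Carath\'eodory's theorem there is $y_n\in AC[0,1]$ with
\[
\dot y_n=\dot H-u_n,\qquad u_n:=\kappa\beta_n(y_n),\qquad y_n(1)=0 .
\]
As above, $(y_n-y_{n+1})^+$ is non-decreasing, so $y_n\le y_{n+1}$. Where $y_n>1$ we have $|\dot y_n|\le|\dot H|+\kappa$, so $y_n\le1+\|\dot H\|_1+\|\kappa\|_1$. Thus $y_n$ increases to a bounded function $Y$, and $\int_0^1u_n=H(1)+y_n(0)$ is bounded. Now $u_n\to\kappa Y^{-q}$ where $Y>0$, and $u_n\to+\infty$ elsewhere. By Fatou's lemma, $Y>0$ a.e. and $\kappa Y^{-q}\in L^1(0,1)$.

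Fix $\delta>0$. Since $\int_{\{y_n<\delta\}}\dot y_n=\big[\min\{y_n,\delta\}\big]_0^1\ge-\delta$, we have
\[
\int_{\{y_n<\delta\}}u_n\le\delta+\int_{\{y_n<\delta\}}|\dot H| .
\]
On $\{y_n\ge\delta\}$ we have the integrable bound $u_n\le\kappa\delta^{-q}$. Therefore
\[
\limsup_{n\to\infty}\int_0^1u_n\le\int_0^1\kappa Y^{-q}+\delta+\int_{\{Y\le\delta\}}|\dot H| .
\]
Letting $\delta\to0$ and using Fatou's lemma again, we get $\int u_n\to\int\kappa Y^{-q}$. By Scheff\'e's lemma, $u_n\to\kappa Y^{-q}$ in $L^1(0,1)$. Hence $Y(\xi)=H(\xi)-H(1)+\int_\xi^1\kappa Y^{-q}$ for all $\xi$, which proves existence.

If $H$ is not admissible, then $Y(0)>0$, and any $b$ slightly smaller than the first zero of $Y$ satisfies \eqref{bad}.
\end{proof}

\begin{prop}\label{p:dual}
For $H\in\cH$ the following conditions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $H$ is admissible;
\item there is $y\in C[0,1]$, positive a.e., with $y(\xi)+\int_0^\xi\kappa y^{-q}\le H(\xi)$ for all $\xi\in[0,1]$;
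\item $\int_0^1H|\dot\phi|\ge\cJ(\phi)$ for all $\phi\in\cT$.
\end{enumerate}
\end{prop}

\begin{proof}
Young's inequality gives $A+B\ge(pA)^{1/p}(p'B)^{1/p'}$ for $A,B\ge0$, with equality if and only if $pA=p'B$. Since $q/p'=1/p$, for $y>0$ we obtain
\begin{equation}\label{young}
y|\dot\phi|+\kappa\phi y^{-q}\ge C_p(\kappa\phi)^{\frac1{p'}}|\dot\phi|^{\frac1p},\quad\text{with equality if and only if }|\dot\phi|=q\kappa\phi y^{-p'} .
\end{equation}

Clearly (a) implies (b). If (b) holds, we multiply by $|\dot\phi|$ and integrate. By Tonelli's theorem, $\int_0^1H|\dot\phi|\ge\int_0^1(y|\dot\phi|+\kappa\phi y^{-q})$, and \eqref{young} gives (c).

Suppose now that (a) fails, and take $Y,b$ as in \eqref{bad}. For $0<\eps<1-b$ define $\phi\in\cT$ by
\[
\phi(\xi):=\exp\Big(-q\int_0^\xi\kappa Y^{-p'}\dd\tau\Big)\quad\text{in }[0,b],
\]
with $\phi$ affine in $[b,b+\eps]$ and null in $[b+\eps,1]$. Equality holds in \eqref{young}, with $y=Y$, a.e. in $[0,b]$. Integrating by parts,
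\[
\int_0^b\dot H\phi=\phi(b)Y(b)-Y(0)+\int_0^b\big(Y|\dot\phi|+\kappa\phi Y^{-q}\big)\le Y(b)-Y(0)+\cJ(\phi).
\]
Hence $\int_0^1H|\dot\phi|=\int_0^1\dot H\phi\le\cJ(\phi)+Y(b)-Y(0)+\int_b^{b+\eps}|\dot H|$, and (c) fails for small $\eps$.
\end{proof}

From now on we write
\[
R(\theta):=\theta^q(1-\theta),\qquad R_*:=R(1/p)=\frac1{p'p^q}=C_p^{-p'} .
\]
The function $R$ increases in $[0,1/p]$ and decreases in $[1/p,1]$.

\begin{cor}\label{c:basic}
Let $H\in\cH$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $H$ lies above an admissible function, or is a uniform limit of admissible functions, then $H$ is admissible.
\item If $H$ is admissible, then $\cB[H]\le1$. If $H\in\cH_+$ and $\cB[H]\le R_*$, then $H$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from (c). If $H$ is admissible, then $y\le H$ in \eqref{volterra}, so $\cB[H]\le1$. If $\cB[H]\le R_*$, then $y:=H/p$ satisfies (b), because $1/p+p^qR_*=1$.
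\end{proof}

All our lower bounds for the speed come from the next lemma.

\begin{lemma}\label{l:nec}
Let $H$ be admissible, and let $\omega,\Omega\ge0$ be Borel functions on $(0,+\infty)$ such that $\omega(s)(s-r)^q\le\Omega(r)$ whenever $0<r\le s$. Then
\begin{equation}\label{master}
\int_0^1\kappa\,\omega(H)\dd\xi\le\int_0^{H(1)}\Omega(r)\dd r .
\end{equation}
In particular,
\begin{equation}\label{zfk}
p'\int_{\{H\le\lambda\}}\kappa\dd\xi\le\lambda^{p'}\quad\text{for all }\lambda>0,
\end{equation}
and
\begin{equation}\label{linear}
\limsup_{\xi\to0^+}\frac{H(\xi)}\xi\ge C_p\Lambda^{\frac1{p'}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{volterra}, $r:=H-y$ increases from $0$ to $H(1)$, and $\kappa=(H-r)^q\dot r$ a.e. Hence $\kappa\,\omega(H)\le\Omega(r)\dot r$, and \eqref{cv} gives \eqref{master}. The choice $\omega=\mathbf 1_{(0,\lambda]}$, $\Omega(r)=((\lambda-r)^+)^q$ gives \eqref{zfk}.

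Next take $\omega(s)=\max\{s,\lambda\}^{-p'}$. Then $\omega(s)(s-r)^q$ is at most $1/\lambda$, and also at most $R(1-r/s)/r\le R_*/r$. So the left-hand side of \eqref{master} does not exceed $1+R_*\log(H(1)/\lambda)$ when $\lambda<H(1)$. Suppose that $H(\tau)\le\sigma\tau$ in some interval $(0,\delta)$. Choosing $\lambda=\sigma\xi$ with $\xi$ small, we get
\[
\sigma^{-p'}\int_\xi^\delta\frac{\kappa(\tau)}{\tau^{p'}}\dd\tau\le1+R_*\log\frac{H(1)}{\sigma\xi}.
\]
Thus $\Lambda\le R_*\sigma^{p'}$, which proves \eqref{linear}.
\end{proof}

\section{Weighted averages}

This section relates admissibility to the size of $\cN$. Bernoulli's inequality gives $p^{p'}>1+p'(p-1)=1+p$. Hence, by \eqref{weight},
\begin{equation}\label{alpha}
0<\alpha<1,\qquad\frac{\alpha+p}\alpha=p^{p'},\qquad\frac1\alpha+\frac1p=p^q .
\end{equation}
Since $s\mapsto s^{-p'}w(s/\lambda)$ is decreasing, in $\cH_+$ we have
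\begin{equation}\label{Nprop}
\cN[H_2]\le\cN[H_1]\ \text{ if }H_1\le H_2,\qquad\cN[\sigma H]=\sigma^{-p'}\cN[H]\ \text{ for }\sigma>0 .
\end{equation}
In logarithmic variables the weight becomes
\[
k(t):=w(e^t)=\min\{e^{\alpha t},e^{-pt}\},\qquad\max_\R k=k(0)=1,\qquad\int_\R k=p^q .
\]
We also set
\[
\theta_0:=\frac q{p'-\alpha},\qquad\theta_1:=\frac q{p'+p}=\frac1{p^2},\qquad m_0:=\frac{\theta_0^{p'}-\theta_1^{p'}}{p'} .
\]
Then $0<\theta_1<1/p<\theta_0<1$. Since $p'-(p'-\alpha)\theta_0=p'-(p'+p)\theta_1=1$, we have
\begin{equation}\label{rho}
p'\Big(\frac{R(\theta_0)}\alpha+m_0+\frac{R(\theta_1)}p\Big)=\frac{\theta_0^q}\alpha+\frac{\theta_1^q}p=\rho_p .
\end{equation}

We begin with the necessary condition, which requires no monotonicity of $H$.

\begin{prop}\label{p:nec}
If $H$ is admissible, then $\cN[H]\le\rho_p$.
\end{prop}

\begin{proof}
Let $\omega(s):=s^{-p'}w(s)=\min\{s^{-(p'-\alpha)},s^{-(p'+p)}\}$ and $r_i:=1-\theta_i$. For $\theta\in(0,1)$ and $r>0$, the function $s\mapsto s^{-q/\theta}(s-r)^q$ increases in $[r,r/(1-\theta)]$ and then decreases. Its maximum is $\theta^q(r/(1-\theta))^{q-q/\theta}$. Using this for $\theta=\theta_0$ and $\theta=\theta_1$, we get, for $0<r\le s$,
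\[
\omega(s)(s-r)^q\le\Omega(r):=
\begin{cases}
\theta_0^q\,(r/r_0)^{\alpha-1}&\text{if }r<r_0,\\
(1-r)^q&\text{if }r_0\le r\le r_1,\\
\theta_1^q\,(r/r_1)^{-p-1}&\text{if }r>r_1 .
\end{cases}
\]
Indeed, in the middle case the left-hand side increases for $s\le1$ and decreases for $s\ge1$. By \eqref{rho}, $p'\int_0^\infty\Omega=\rho_p$. It remains to apply \eqref{master} to the pair $\lambda^{-p'}\omega(s/\lambda)$, $\lambda^{-1}\Omega(r/\lambda)$, for each $\lambda>0$.
\end{proof}

The sufficient condition needs two lemmas. The first one depends on the exact value of $\alpha$.

\begin{lemma}\label{l:elem}
For every $L>0$,
\[
\frac{1-e^{-\alpha L}}{1-e^{-(\alpha+p)L}}\le\Big(\frac{1-e^{-L}}{1-e^{-pL}}\Big)^{p'} .
\]
\end{lemma}

\begin{proof}
Consider the linear functional
\[
\Delta(\varphi):=\int_\alpha^{\alpha+p}\varphi-p'\int_1^p\varphi=\int_\alpha^1\varphi-q\int_1^p\varphi+\int_p^{\alpha+p}\varphi .
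\]
Taking logarithms, we must show that $\Delta(\varphi)\ge0$ for $\varphi(x):=\frac{\rm d}{{\rm d}x}\log(1-e^{-xL})=L/(e^{xL}-1)$. By \eqref{alpha}, $\Delta$ vanishes on the functions $1$ and $1/x$. Moreover, $\varphi$ is a convex function of $1/x$, because
\[
\frac{\rm d}{{\rm d}s}\,\varphi(1/s)=\Big(\frac{L/(2s)}{\sinh(L/(2s))}\Big)^2
\]
increases with $s$. Let $l(x)=A+B/x$ agree with $\varphi$ at $x=1$ and $x=p$. By convexity, $\varphi-l\le0$ in $[1,p]$ and $\varphi-l\ge0$ in the rest of $(0,+\infty)$. Hence $\Delta(\varphi)=\Delta(\varphi-l)\ge0$.
\end{proof}

\begin{lemma}\label{l:major}
Let $T\in\R$, and let $\psi\in C^1(-\infty,T]$ satisfy $0<\psi(t)\le e^{p't}$. Let $E\in L^1(-\infty,T)$ be such that
\begin{equation}\label{E}
p'R(\vartheta)\psi(t)+\vartheta^{p'}\psi'(t)\le E(t)\quad\text{for all }t\le T\text{ and }\vartheta\in[0,1].
\end{equation}
Then there is a non-negative Borel measure $\mu$ on $\R$ such that
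\[
\psi(t)\le\int_\R k(t-s)\dd\mu(s)\quad\text{for all }t\le T,\qquad\mu(\R)\le\int_{-\infty}^TE\dd t .
\]
\end{lemma}

\begin{proof}
Put $\gamma:=\alpha+p$ and define $U\in C[0,e^{\gamma T}]$ by $U(0):=0$ and $U(e^{\gamma t}):=e^{pt}\psi(t)$. Since $p'>\alpha$, we have $U(r)=o(r)$ as $r\to0^+$. Let $\bar r=e^{\gamma\bar t}$ be a maximum point of $U$. Let $X$ be the least concave majorant of $U$ in $[0,\bar r]$, extended by the constant $U(\bar r)$ for $r>\bar r$.

Then $X$ is continuous, concave and non-decreasing in $[0,+\infty)$, with $X(0)=0$ and $X\ge U$ in $[0,e^{\gamma T}]$. It is affine on each component of $\{r\in(0,\bar r):X(r)>U(r)\}$, and it agrees with $U$ at the endpoints of such a component. As $X(r)\ge rU(\bar r)/\bar r$ in $[0,\bar r]$, one component has the form $(0,r_*)$. Consequently $X(r)=\int\min\{r,\varrho\}\dd\nu(\varrho)$, where $\nu:=-X''$ is a finite non-negative measure supported in $[r_*,\bar r]$.

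Set $\chi(t):=e^{-pt}X(e^{\gamma t})$, so that $\chi\ge\psi$ in $(-\infty,T]$. Since $e^{-pt}\min\{e^{\gamma t},e^{\gamma s}\}=e^{\alpha s}k(t-s)$, we have $\chi=k*\mu$ for a finite non-negative measure $\mu$ with compact support. The function
\[
D:=p^{-p'}(p\chi+\chi')
\]
is integrable and vanishes for $t>\bar t$. From $\int_\R\chi=p^q\mu(\R)$ and $\int_\R\chi'=0$ we deduce
\[
\mu(\R)=\int_{-\infty}^{\bar t}D\dd t .
\]
Taking $\vartheta=0$ in \eqref{E} shows that $E\ge0$. So it suffices to prove that $\int D\le\int E$ on the set $\{t<\bar t:\chi=\psi\}$ and on each component of $\{t<\bar t:\chi>\psi\}$.

\smallskip
{\bf The contact set.} Here $\chi'=\psi'$ a.e. Hence $D=p'R(1/p)\psi+p^{-p'}\psi'\le E$ a.e., by \eqref{E} with $\vartheta=1/p$.

\smallskip
{\bf The unbounded component $(-\infty,t_*)$.} Here $\chi$ is a multiple of $e^{\alpha t}$, so $D=\chi'$ by \eqref{alpha}. By \eqref{E} with $\vartheta=1$,
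\[
\int_{-\infty}^{t_*}D=\chi(t_*)=\psi(t_*)=\int_{-\infty}^{t_*}\psi'\le\int_{-\infty}^{t_*}E .
\]

{\bf A bounded component $(t_0,t_1)$.} Put $L:=t_1-t_0$. Here $\chi(t)=Ae^{-pt}+Be^{\alpha t}$, where
\[
B=\frac{e^{pt_1}\psi(t_1)-e^{pt_0}\psi(t_0)}{e^{\gamma t_1}-e^{\gamma t_0}}\ge0
\]
is the slope of $X$. By \eqref{alpha}, $D=\alpha Be^{\alpha t}$. Setting $\sigma:=(1-e^{-L})/(1-e^{-pL})\in(0,1)$, Lemma \ref{l:elem} yields
\[
\int_{t_0}^{t_1}D=\frac{1-e^{-\alpha L}}{1-e^{-\gamma L}}\big(\psi(t_1)-e^{-pL}\psi(t_0)\big)\le\sigma^{p'}\big(\psi(t_1)-e^{-pL}\psi(t_0)\big).
\]
The function $\vartheta(t):=1-(1-\sigma)e^{t_1-t}$ increases from $\vartheta(t_0)=\sigma e^{-(p-1)L}$ to $\vartheta(t_1)=\sigma$. It solves $\vartheta'=1-\vartheta$, that is, $(\vartheta^{p'})'=p'R(\vartheta)$. Therefore \eqref{E} gives
\[
\int_{t_0}^{t_1}E\ge\int_{t_0}^{t_1}(\vartheta^{p'}\psi)'=\sigma^{p'}\big(\psi(t_1)-e^{-pL}\psi(t_0)\big)\ge\int_{t_0}^{t_1}D .\qedhere
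\]
\end{proof}

\begin{prop}\label{p:suff}
If $H\in\cH_+$ is non-decreasing and $\cN[H]\le1$, then $H$ is admissible.
\end{prop}

\begin{proof}
By \eqref{Nprop} and Corollary \ref{c:basic}(1), we may replace $H$ by $H+\eps\,{\rm id}$. So we assume that $H$ is strictly increasing. Suppose that $H$ is not admissible, take $Y,b$ as in \eqref{bad}, and put
\[
\eta(\xi):=\exp\Big(-q\int_0^\xi\frac{\dot H}Y\dd\tau\Big)\in(0,1],\qquad\xi\in[0,b].
\]
The derivative of $\eta Y^{p'}$ is $\eta Y^q\dot H-p'\kappa\eta$. Since $\eta(b)Y(b)^{p'}<Y(0)^{p'}$, it follows that
\begin{equation}\label{strict}
\int_0^b\eta Y^q\dot H\dd\xi<p'\int_0^b\kappa\eta\dd\xi .
\end{equation}

We take $t=\log H(\xi)\in(-\infty,T]$ as a new variable, where $T:=\log H(b)$, and define
\[
\theta(t):=\frac{Y(\xi)}{H(\xi)},\qquad\psi(t):=H(\xi)^{p'}\eta(\xi),\qquad E:=\theta^q\psi .
\]
The function $\theta$ is continuous and positive. By \eqref{cv},
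\[
\psi(t)=\exp\Big(p't-q\int_{-\infty}^t\frac{{\rm d}s}{\theta(s)}\Big),\qquad\int_{-\infty}^TE\dd t=\int_0^b\eta Y^q\dot H\dd\xi .
\]
So $\psi$ is $C^1$, with $0<\psi\le e^{p't}$ and $\psi'=(p'-q/\theta)\psi$. For every $\vartheta\ge0$ we have
\[
p'R(\vartheta)\psi+\vartheta^{p'}\psi'=\Big(p'\vartheta^q-\frac q\theta\,\vartheta^{p'}\Big)\psi\le E,
\]
because the bracket attains its maximum $\theta^q$ at $\vartheta=\theta$. Let $\mu$ be given by Lemma \ref{l:major}. By Tonelli's theorem,
\begin{align*}
p'\int_0^b\kappa\eta\dd\xi=p'\int_0^b\frac\kappa{H^{p'}}\,\psi(\log H)\dd\xi
&\le\int_\R\Big(p'\int_0^1\frac\kappa{H^{p'}}\,w(e^{-s}H)\dd\xi\Big)\dd\mu(s)\\
&\le\cN[H]\,\mu(\R)\le\int_0^b\eta Y^q\dot H\dd\xi .
\end{align*}
This contradicts \eqref{strict}.
\end{proof}

We close the section by comparing $S$ with $K_0$. Write $\kappa(\xi)=\xi^qa(\log\xi)$, so that
\begin{equation}\label{Slog}
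S^{p'}=p'\sup_{s\in\R}\int_{-\infty}^0a(t)k(t-s)\dd t .
\end{equation}

\begin{prop}\label{p:K0}
Let $K_0<+\infty$. Then $S\le C_pK_0^{1/p'}$, and the inequality is strict provided that $K_0>\limsup_{\xi\to0^+}\fint_0^\xi\kappa(\tau)\tau^{-q}\dd\tau$.
\end{prop}

\begin{proof}
Extend $a$ by $0$ in $[0,+\infty)$ and put
\[
M(x):=\int_{-\infty}^xe^{t-x}a(t)\dd t=e^{-x}\int_0^{\min\{e^x,1\}}\frac{\kappa(\tau)}{\tau^q}\dd\tau .
\]
Then $M$ is continuous, $M\le K_0$ and $M(+\infty)=0$. The function $k-k'$ is positive a.e., has integral $p^q$, and satisfies $k(t)=\int_t^\infty e^{t-x}(k-k')(x)\dd x$. Hence
\[
\int_\R a(t)k(t-s)\dd t=\int_\R M(s+x)(k-k')(x)\dd x<p^qK_0\quad\text{for all }s\in\R .
\]
This function of $s$ is continuous, tends to $0$ at $+\infty$, and has upper limit at most $p^q\limsup_{x\to-\infty}M(x)$ at $-\infty$. Since $p'p^q=C_p^{p'}$, both assertions follow from \eqref{Slog}.
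\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{t:exact}]
(1) For $\phi\in\cT$ we have $\int_0^1H_c|\dot\phi|=\int_0^1(cg-f)\phi$. So the criterion follows from Propositions \ref{p:equiv} and \ref{p:dual}. Uniqueness follows from Proposition \ref{p:equiv} and Lemma \ref{l:back}.

(2) For fixed $\phi$, the values of $c$ satisfying \eqref{crit} form a closed half-line if $\int g\phi\ne0$, and either $\R$ or the empty set otherwise. Their intersection $\C$ is a closed interval. If it is not empty, its endpoints are given by \eqref{ends}, with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. In particular, $\sup\C=+\infty$ if and only if $\int_0^1G|\dot\phi|=\int_0^1g\phi\ge0$ for all $\phi\in\cT$. Since $|\dot\phi|$ is an arbitrary probability density, this means $G\ge0$. The statement about $\inf\C$ is symmetric.

(3) Let $|F|\le MG$, and note that $\cB[\sigma G]=\sigma^{-p'}\cB[G]$ for $\sigma>0$. We use Corollary \ref{c:basic}. If $c\in\C$, then $(|c|+M)G\ge H_c$ is admissible, so $\cB[G]<+\infty$. Conversely, if $\cB[G]<+\infty$, then $\sigma G$ is admissible for $\sigma:=C_p\cB[G]^{1/p'}$, and so is $H_{\sigma+M}\ge\sigma G$. The form of $\C$ is given by (2).
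\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
In view of Proposition \ref{p:equiv}, part (1) follows from \eqref{volterra} and Proposition \ref{p:nec}, and part (2) from Proposition \ref{p:suff} and Corollary \ref{c:basic}(1).

Let us prove (3). Since $G_0\xi\le G(\xi)\le\|g\|_\infty\xi$, the ratio $F/G$ is bounded, and $\cB[G]$ is finite exactly when $\cB[{\rm id}]=K_0$ is. By Theorem \ref{t:exact}(3), $\C\ne\emptyset$ if and only if $K_0<+\infty$, and then $\C=[c^*,+\infty)$. If $K_0<+\infty$, then $S<+\infty$ by Proposition \ref{p:K0}.

If $S<+\infty$, let $c$ be the right-hand side of \eqref{new}, which is finite. Then $H_c\ge S\,{\rm id}$ and $\cN[S\,{\rm id}]=1$, so $c\in\C$ by (2). This completes the proof of the equivalences and gives the upper bound.

Now put $\sigma:=\sup_{\xi\in(0,1)}H_{c^*}(\xi)/\xi$. By (1) and \eqref{Nprop}, $(S/\sigma)^{p'}\le\cN[H_{c^*}]\le\rho_p$. Together with \eqref{linear}, this gives
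\[
\sup_{\xi\in(0,1)}\frac{c^*G(\xi)-F(\xi)}\xi\ge\rho_p^{-1/p'}S,\qquad
\limsup_{\xi\to0^+}\frac{c^*G(\xi)-F(\xi)}\xi\ge C_p\Lambda^{1/p'} .
\]
As $0<\xi/G(\xi)\le1/G_0$, the two lower bounds follow. Finally, $\Lambda\ge\liminf_{\xi\to0^+}\kappa(\xi)\xi^{-q}=\ell_p^q$, and the comparison of $S$ with $K_0$ is Proposition \ref{p:K0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:optimal}]
Put $\tilde k(t):=\varpi(e^t)$, $I:=\|\tilde k\|_{L^1(\R)}$ and $P:=\|\tilde k\|_{L^\infty(\R)}$. Formula \eqref{Slog} holds for $S_\varpi$, with $\tilde k$ in place of $k$. For small $\eps>0$ let $T_\eps:=-1/\eps$ and $\delta_\eps:=\eps^{-1}\mathbf 1_{[T_\eps,T_\eps+\eps]}$. If $a=A_\eps+m\delta_\eps$, with constants $0<A_\eps\to A$ and $m\ge0$, then
\begin{equation}\label{additive}
S_\varpi^{p'}\to p'(AI+mP)\quad\text{as }\eps\to0 .
\end{equation}
Indeed, $S_\varpi^{p'}\le p'(A_\eps I+mP)$. On the other hand, if $x$ is a Lebesgue point of $\tilde k$, the choice $s=T_\eps-x$ in \eqref{Slog} gives $\liminf S_\varpi^{p'}\ge p'(AI+m\tilde k(x))$. We use three families of reactions.

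\smallskip
{\bf The KPP reaction.} Let $a\equiv R_*$. Then $\Lambda=R_*$ and $S=1$, so \eqref{new} gives
\begin{equation}\label{test1}
c^*=S=1,\qquad\text{while}\quad S_\varpi^{p'}=p'R_*I .
\end{equation}

{\bf The ZFK reactions.} Let $a=\eps+\delta_\eps/p'$ and $\xi_\eps:=e^{T_\eps+\eps}$. By \eqref{zfk}, $(c^*\xi_\eps)^{p'}\ge p'\int_0^{\xi_\eps}\kappa\ge e^{p'T_\eps}$. Hence $e^{-\eps}\le c^*\le S$. Applying \eqref{additive} to both $w$ and $\varpi$, we get
\begin{equation}\label{test2}
c^*\to1,\qquad S\to1,\qquad S_\varpi^{p'}\to P .
\end{equation}

{\bf The mixed reactions.} Let $\theta(t)$ be the continuous function equal to $\theta_0$ for $t\le T_\eps$ and to $\theta_1$ for $t\ge T_\eps+\eps$, with $\theta^{p'}$ affine in between. Then $\theta^q\theta'=-m_0\delta_\eps$. We claim that
\begin{equation}\label{test3}
a\le R(\theta)+m_0\delta_\eps\quad\text{implies}\quad c^*\le1 .
\end{equation}
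Indeed, $y(\xi):=\xi\theta(\log\xi)$ satisfies $\dot y+\kappa y^{-q}=\theta+\theta^{-q}(a-m_0\delta_\eps)\le1$ a.e. So Proposition \ref{p:dual}(b) holds for $H={\rm id}$.

\smallskip
(1) The supremum equals $1$ by \eqref{twosided} and \eqref{test1}. For the infimum, let $a$ be equal to $R(\theta_0)$, $m_0/\eps$ and $R(\theta_1)$ to the left of, inside, and to the right of $[T_\eps,T_\eps+\eps]$, respectively. Then $c^*\le1$ by \eqref{test3}. Taking $s=T_\eps$ in \eqref{Slog} and using \eqref{rho}, we find $\liminf_{\eps\to0}S^{p'}\ge\rho_p$. Together with \eqref{twosided}, this proves (1).

\smallskip
(2) By \eqref{test1} and \eqref{test2}, $I=p^q$ and $P=1$. Let $x,x'$ be Lebesgue points of $\tilde k$, let $m>0$, and take $a(t)=\eps+\delta_\eps(t-x)+m\delta_\eps(t-x')$. We let $\eps\to0$ in $S_\varpi\le S$, choosing $s=T_\eps$ on the left and using the uniform continuity of $k$ on the right. This gives
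\begin{equation}\label{twospikes}
\tilde k(x)+m\tilde k(x')\le\sup_{s\in\R}\big[k(x-s)+mk(x'-s)\big]=\max\{1+mk(x'-x),\ k(x-x')+m\}.
\end{equation}
The equality holds because the bracket vanishes at infinity and is convex on each component of $\R\setminus\{x,x'\}$.

Choose Lebesgue points $x_n$ with $\tilde k(x_n)\to1$. If $\{x_n\}$ were unbounded, \eqref{twospikes} with $m=1$ would give $\tilde k=0$ a.e. So we may assume $x_n\to\bar x\in\R$. For a Lebesgue point $x'\ne\bar x$ we have $k(\bar x-x')<1$. Passing to the limit in \eqref{twospikes} with $m$ small, we obtain $\tilde k(x')\le k(x'-\bar x)$. The two sides have the same integral $p^q$, so they agree a.e.

\smallskip
(3) Let $\beta:=\sup_\cK(c^*/S_\varpi)^{p'}$, which we may assume finite. By \eqref{test1} and \eqref{test2}, $p'R_*I\ge1/\beta$ and $P\ge1/\beta$. Put $A:=\min\{R(\theta_0),R(\theta_1)\}=\min_{[\theta_1,\theta_0]}R$ and $a:=A+m_0\delta_\eps$. Then $c^*\le1$ by \eqref{test3}, while \eqref{additive} gives $\lim S_\varpi^{p'}\ge\tilde\rho_p/\beta$, where $\tilde\rho_p:=A/R_*+p'm_0$. Hence
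\begin{equation}\label{anyp}
\sup_\cK\frac{c^*}{S_\varpi}\ge\tilde\rho_p^{\,1/p'}\,\inf_\cK\frac{c^*}{S_\varpi} .
\end{equation}
For $p=2$ we have $\theta_0=\frac34$ and $\theta_1=\frac14$, so $\tilde\rho_2=\frac34+\frac12=\frac54$.
\end{proof}

\begin{rmk}\label{r:otherp}
Inequality \eqref{anyp} holds for every $p>1$. So the infimum over all weights of the ratio between the two bounds lies in $[\tilde\rho_p^{\,1/p'},\rho_p^{1/p'}]$. For $p=3$, say, this interval is contained in $[1.144,1.147]$. By \eqref{alpha} and \eqref{rho}, we always have $\rho_p^{1/p'}<p^{1/p}\le e^{1/e}$.
\end{rmk}

\begin{rmk}\label{r:compare}
By Theorem \ref{t:explicit}(3), estimate \eqref{new} implies the lower bound in \eqref{old}. It also implies the upper one when $F_0+C_pK_0^{1/p'}\ge0$. This sign condition is not stated in \cite{GM}, but it cannot be omitted. For $p=2$, $d\equiv1$, $h(\xi)=\xi(1-\xi)$, $f\equiv-3$ and $g(\xi)=2-2\xi$, estimate \eqref{old} would read $-\frac12\le c^*\le-1$. Here $\Lambda=1$ and $S=2$, and \eqref{new} gives $c^*=-\frac12$.

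As a numerical illustration, take $u_t=u_{xx}+u^2(1-u)$, for which $c^*=1/\sqrt2=0.707\ldots$ Estimate \eqref{old} gives $0\le c^*\le\sqrt3/2=0.866\ldots$ On the other hand,
\[
S^2=2\max_{0<\lambda\le1}\Big(\frac85\lambda-\frac{11}8\lambda^2+\lambda^2\log\lambda\Big),
\]
and \eqref{twosided} gives $0.673\le c^*\le0.753$.
\end{rmk}

\begin{rmk}
When $\ell_p<+\infty=L_p$, both existence and non-existence occur. Let $f\equiv0$, $g\equiv1$ and $\kappa(\xi)=\xi^q(1+\sum_{n\ge1}a_n(\log\xi))$, where $a_n\ge0$ is continuous, supported in $(-n-1,-n)$, and $\max a_n\to+\infty$. Then $\ell_p=1$ and $L_p=+\infty$. If $\int a_n=1$ for all $n$, then $K_0<+\infty$ and t.w.s.'s exist. If $\int a_n=n$, then $\kappa\in L^1(0,1)$ but $K_0=+\infty$, and there are none.
\end{rmk}

\begin{rmk}
If $G$ changes sign, $\C$ may be empty, a single point, or a non-degenerate compact interval, even for polynomial coefficients with $g(0)>0$ and $L_p=0$. Take $p=2$, $d\equiv1$, $\sigma\in\R$, and
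\[
h(\xi)=\xi^2(1-\xi),\qquad g(\xi)=1-3\xi,\qquad f(\xi)=\xi-1-\sigma .
\]
For $\phi(\xi)=1-\xi$ we have $\cJ(\phi)=\frac13$ and $\int_0^1(cg-f)\phi=\frac13+\frac\sigma2$ for every $c$. Hence $\C=\emptyset$ if $\sigma<0$.

If $\sigma=0$, then $y(\xi)=\xi(1-\xi)$ solves \eqref{first} with $H=H_0$. For any $c\in\C$, the corresponding solution gives equality a.e. in \eqref{young} for this $\phi$. So it equals $\xi(1-\xi)$, which forces $c=0$. Thus $\C=\{0\}$.

If $\sigma>0$, then $[-\sigma,\sigma]\subset\C$ by Corollary \ref{c:basic}(1), since $|G(\xi)|\le\xi$. Moreover, $\C$ is bounded by Theorem \ref{t:exact}(2).
\end{rmk}

\end{document}
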